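\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\rH}{\mathrm H}
\newcommand{\ox}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gm}{\mathbb G_m}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Cohomology of abelian extensions of Hopf algebras}
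\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the finite generation conjecture of Etingof and Ostrik for all finite-dimensional abelian extensions of Hopf algebras, that is, for all cocycle bicrossed products of finite group schemes.
We also prove it for the twisted Drinfeld doubles of finite group schemes, and hence for all group scheme-theoretical categories.
The cocycle is absorbed into a larger matched pair, which reduces both statements to Negron's theorem on untwisted doubles.
\end{abstract}

\maketitle

\section{Introduction}

The bicrossed product construction \cite{Kac, Tak, Maj} attaches a Hopf algebra $H$ to a matched pair of groups $B$, $C$ and a compatible pair of cocycles.
For finite group schemes over a field $k$, the resulting Hopf algebras are the \emph{abelian extensions}
\begin{equation}
\label{eq:ab-ext}
k \to \cO(B) \to H \to kC \to k.
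\end{equation}
They are semisimple in characteristic zero.
In positive characteristic they form a large class of nonsemisimple Hopf algebras which are in general neither commutative nor cocommutative.

Etingof and Ostrik conjectured that every finite tensor category, and in particular every finite-dimensional Hopf algebra, has finitely generated cohomology \cite{EO}; see \cite{Ber} for a recent discussion.
For finite group schemes this is the theorem of Friedlander and Suslin \cite{FS}.
Negron proved it for the Drinfeld double of any finite group scheme \cite{Neg}, following earlier work on Frobenius kernels \cite{FN, NP}.
Andruskiewitsch and Natale then asked whether finite generation passes to extensions of Hopf algebras, and studied the basic case \eqref{eq:ab-ext} in \cite{AN}.
From the results of Negron and Schauenburg \cite{Sch} they obtained a positive answer when $H$ is \emph{quasi-split}, meaning Morita equivalent to a bicrossed product with trivial cocycles.
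To our knowledge the problem for arbitrary cocycles has remained open, and we settle it here.

The cocycles of \eqref{eq:ab-ext} define a $3$-cocycle $\omega$ on the group scheme $B \bowtie C$ \cite{Sch}.
The method of \cite{FN, Neg} begins with an embedding of this group scheme into a smooth group, to which $\omega$ has no reason to extend.
Nor can the cocycles be discarded, since they change even the Krull dimension of the cohomology.

Our approach has a parallel in the work of Elzinga and Yamashita \cite{EY}.
They consider the Poisson manifold defined by the action of one member of a matched pair on the other, which is the classical limit of a crossed product algebra.
The Poisson bracket depends only on the action, and the ambient group supplies a compatible multiplication.
We go in the opposite direction.
We forget the coproduct of $H$ and the matched pair it came from, keep only the crossed product algebra, and look for a new matched pair, without cocycles, which accommodates it.

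This takes two steps.
First, the cocycle becomes a coboundary on a projective bundle over the identity component of $B$, near a fixed point of $C$.
This is a version of the classical generic splitting of a crossed product \cite{Ami, Roq}, and of the splitting module of class field theory \cite{AT}.
Second, a Frobenius neighborhood of that fixed point can be given the structure of a group scheme.
The action of $C$ need not respect this structure, but the translations and the automorphisms fixing the origin still form a matched pair.
Here we imitate the factorization of diffeomorphism groups used by Connes and Moscovici \cite{CM}.

The outcome is an algebra homomorphism from $H$ to an untwisted Drinfeld double which makes the double a projective $H$-module (Theorem \ref{thm:embedding}).
Our main results follow from it: every abelian extension has finitely generated cohomology (Theorem \ref{thm:ab-ext}), and so does every twisted double and every group scheme-theoretical category in the sense of Gelaki \cite{Gel} (Theorem \ref{thm:twisted-double}).
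There is no restriction on the characteristic, the group schemes, their actions, or the cocycles.
The finiteness input for both results is Negron's theorem, which we quote and do not reprove.
We make no claim about extensions which are not abelian.

Section \ref{sec:prelim} fixes the notation and states the results we quote.
Section \ref{sec:matched-pairs} contains the construction of the new matched pair, and Section \ref{sec:fg} gives the applications to cohomology.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Conventions}

Unless stated otherwise, $k$ is an algebraically closed field of characteristic $p > 0$.
The letter $R$ denotes an arbitrary commutative $k$-algebra.
We put $V_R = R \ox V$ for a vector space $V$, and extend linear maps $R$-linearly without changing notation.
Counits and augmentations are denoted by $\eps$.

For a finite group scheme $G$, we write $\cO(G)$ for its function algebra and $kG = \cO(G)^*$ for its group algebra.
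Then $G(R)$ is the group of grouplike elements in $(kG)_R$.
By the Yoneda lemma, a linear map $kG \to V$ is the same thing as a family of maps $G(R) \to V_R$ which is natural in $R$.
The same holds for several variables, and over any base ring.
We therefore define linear maps, and check identities between them, on points.

An action of $G$ on a finite-dimensional algebra $A$ is a natural family of homomorphisms $G(R) \to \Aut_R(A_R)$.
Equivalently, $A$ is a $kG$-module algebra.

We call an algebra \emph{$p$-truncated} if it is isomorphic to
\begin{equation}
\label{eq:truncated}
k[x_1, \dots, x_n] / (x_1^{p^{r_1}}, \dots, x_n^{p^{r_n}}) \quad (n \ge 0,\ r_i \ge 1).
\end{equation}
This is the function algebra of $\alpha_{p^{r_1}} \times \dots \times \alpha_{p^{r_n}}$, where $\alpha_{p^r}$ is the $r$-th Frobenius kernel of the additive group.
The local ring at the identity of any finite group scheme $B$ is $p$-truncated, with $n = \dim \Lie B$ \cite[Section 14.4]{Wat}.

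\subsection{Matched Pairs and Crossed Products}

Let a finite group scheme $C$ act on a finite-dimensional commutative algebra $A$.
A \emph{cocycle} is a natural family of elements $\sigma(c, d) \in A_R^\times$, for $c, d \in C(R)$, such that $\sigma(c, 1) = \sigma(1, c) = 1$ and
\begin{equation}
\label{eq:cocycle}
b(\sigma(c, d))\, \sigma(b, c d) = \sigma(b, c)\, \sigma(b c, d) \quad (b, c, d \in C(R)).
\end{equation}
The \emph{crossed product} $A \#_\sigma kC$ is the space $A \ox kC$ with the product
\[
(a \# c)(a' \# d) = a\, c(a')\, \sigma(c, d) \# c d.
\]
We omit $\sigma$ when it is equal to $1$.

If $H$ is an abelian extension as in \eqref{eq:ab-ext}, then $H$ is isomorphic as an algebra to a crossed product $\cO(B) \#_\sigma kC$, by the normal basis theorem \cite{Schn}.
This is all we need to know about $H$.

A \emph{matched pair} in a finite group scheme $G$ is a pair of subgroup schemes $B, S$ such that the multiplication $B \times S \to G$ is an isomorphism of schemes.
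Then $S$ acts on $B \cong G / S$, and $\cO(B) \# kS$ is the underlying algebra of the bicrossed product with trivial cocycles.

The Drinfeld double of $G$ has the underlying augmented algebra
\[
D(G) = \cO(G) \# kG, \qquad g(f)(x) = f(g^{-1} x g), \qquad \eps(f \# g) = f(1).
\]

\begin{lem}
\label{lem:free}
Let $A$ and $A'$ be finite-dimensional commutative algebras.
\begin{enumerate}
\item Suppose that $C$ acts on $A'$, that $A \subset A'$ is a $C$-stable subalgebra over which $A'$ is free, and that $\sigma$ is a cocycle with values in $A$.
Then $A' \#_\sigma kC$ is a free left module over $A \#_\sigma kC$.
\item Suppose that a finite group scheme $S$ acts on $A$, and that $C \subset S$ is a subgroup scheme.
Then $A \# kS$ is a free left module over $A \# kC$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The linear map
\[
kC \ox A' \to A' \#_\sigma kC, \quad c \ox a \mapsto (1 \# c)(a \# 1) = c(a) \# c
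\]
is bijective, with inverse $a \# c \mapsto c \ox c^{-1}(a)$.
If $(z_i)_i$ is a basis of $A'$ over $A$, this map sends $kC \ox A z_i$ onto $(A \#_\sigma kC)(z_i \# 1)$.
Hence the elements $z_i \# 1$ generate the module, and they form a basis by counting dimensions.

(2) By the Nichols--Zoeller theorem \cite{NZ}, $kS$ has a basis $(w_i)_i$ as a left $kC$-module.
Since $(a \# c)(1 \# w_i) = a \# c w_i$, the elements $1 \# w_i$ form a basis.
\end{proof}

\subsection{Finite Generation}

For a finite-dimensional augmented algebra $H$ and a left $H$-module $M$, put $\rH^*(H, M) = \Ext^*_H(k, M)$.
This is a right module over $\rH^*(H, k)$ by the Yoneda product.
We say that $H$ has \emph{finitely generated cohomology} if $\rH^*(H, k)$ is a finitely generated algebra, and $\rH^*(H, M)$ is a finitely generated module over it for every finite-dimensional $M$.
For a finite tensor category the definition is the same, with the unit object in place of $k$.

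\begin{thm}[Negron \cite{Neg}]
\label{thm:negron}
For every finite group scheme $G$, the Drinfeld double $D(G)$ has finitely generated cohomology.
\end{thm}

We combine this with the following standard consequence of Shapiro's lemma; compare \cite{NP, AN}.
It is important for us that no coproduct is involved.

\begin{lem}
\label{lem:shapiro}
Let $\phi \colon H \to D$ be a homomorphism of finite-dimensional augmented algebras such that $D$ is projective as a left $H$-module.
Suppose that $D$ has finitely generated cohomology.
Then $\rH^*(H, M)$ is a finitely generated $\rH^*(D, k)$-module for every finite-dimensional $H$-module $M$, and $H$ has finitely generated cohomology.
\end{lem}

\begin{proof}
A projective resolution $P$ of $k$ over $D$ is also a projective resolution over $H$.
The adjunction isomorphism
\[
\Hom_H(P, M) \cong \Hom_D(P, \Hom_H(D, M))
\]
commutes with precomposition by $D$-linear chain maps from $P$ to its shifts.
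Thus $\rH^*(H, M) \cong \rH^*(D, \Hom_H(D, M))$ as modules over $\rH^*(D, k)$, which acts on the left hand side through $\phi^* \colon \rH^*(D, k) \to \rH^*(H, k)$.
This proves the first claim, and shows that $\rH^*(H, M)$ is finitely generated over $\rH^*(H, k)$.
For $M = k$, we see that $\rH^*(H, k)$ is a finitely generated module over a finitely generated subalgebra, so it is a finitely generated algebra.
\end{proof}

\section{Matched Pairs from Crossed Products}
\label{sec:matched-pairs}

\subsection{Embedding into a Drinfeld Double}
\label{sec:embedding}

Let $H = A \#_\sigma kC$ be a crossed product with an augmentation $\eps$, and let $\m \subset A$ be the kernel of $\eps|_A$.
We do not assume that $H$ is a Hopf algebra.
This section is devoted to the following result.

\begin{thm}
\label{thm:embedding}
Suppose that the localization $A_\m$ is $p$-truncated.
Then there are a finite group scheme $G$ and a homomorphism of augmented algebras $H \to D(G)$ which makes $D(G)$ a projective left $H$-module.
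If $A$ is local, the module is free and the homomorphism is injective.
\end{thm}

We begin with two normalizations.
Applying $\eps$ to $(1 \# c)(a \# 1) = (c(a) \# 1)(1 \# c)$ and to $(1 \# c)(1 \# d) = \sigma(c, d) \# c d$, we find that $\lambda(c) = \eps(1 \# c)$ is invertible in $R$, and that
\[
\eps(c(a)) = \eps(a), \qquad \eps(\sigma(c, d)) = \lambda(c) \lambda(d) \lambda(c d)^{-1}.
\]
Replacing the elements $1 \# c$ by $\lambda(c)^{-1} \# c$ replaces $\sigma$ by $\eps(\sigma)^{-1} \sigma$.
So we may assume
\begin{equation}
\label{eq:normalization}
\eps(a \# c) = \eps(a), \qquad \eps(\sigma(c, d)) = 1.
\end{equation}

Next, for large $N$ we have $\m^N = (1 - e) A$, where $e$ is the idempotent with $e A = A_\m$.
Every $c \in C(R)$ maps $\m_R$ onto itself.
It therefore maps $(1 - e) A_R$ onto itself, and fixes the unit element $1 - e$ of this ideal.
Thus $e$ is central in $H$, and
\begin{equation}
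\label{eq:local-factor}
e H = A_\m \#_{e \sigma} kC
\end{equation}
is a direct factor of $H$ through which $\eps$ factors.
A free $e H$-module is a projective $H$-module, so it is enough to prove the theorem for $e H$.
From now on we assume that $A$ itself is $p$-truncated.

\subsection{Removing the Cocycle}

\begin{lem}
\label{lem:splitting}
There is a $p$-truncated algebra $A'$ containing $A$, and free over $A$, with the following properties.
\begin{enumerate}
\item The action of $C$ on $A$ extends to an action on $A'$ which preserves the maximal ideal $\m'$.
\item There is a natural family of elements $j(c) \in 1 + \m'_R$, for $c \in C(R)$, such that
\begin{equation}
\label{eq:coboundary}
j(c)\, c(j(d)) = \sigma(c, d)\, j(c d).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Present $A$ as in \eqref{eq:truncated}, and take $q = p^r$ with $r \ge \max(1, r_1, \dots, r_n)$.
Choose a basis $h_1, \dots, h_m$ of the augmentation ideal of $kC$, and put
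\[
A' = A[y_1, \dots, y_m] / (y_1^q, \dots, y_m^q).
\]
This algebra is $p$-truncated and free over $A$.
The ideal $\m'_R$ is generated by the $x_i$ and the $y_i$, whose $q$-th powers vanish.
As we are in characteristic $p$, it follows that
\begin{equation}
\label{eq:q-th-power}
z^q = 0 \quad (z \in \m'_R).
\end{equation}

Define a linear map $j \colon kC \to A'$ by $j(1) = 1$ and $j(h_i) = y_i$.
It satisfies $\eps j = \eps$.
Hence $j(c)$ belongs to $1 + \m'_R$ for $c \in C(R)$, and in particular it is invertible.

We now use \eqref{eq:coboundary} as the definition of the action.
For $c \in C(R)$, consider the $R$-linear map
\[
J_c \colon (kC)_R \to A'_R, \quad J_c(h) = j(c)^{-1}\, \sigma(c, h_{(1)})\, j(c h_{(2)}),
\]
written in the Sweedler notation.
We have $J_c(1) = 1$, and $\eps J_c = \eps$ by \eqref{eq:normalization}.
Thus $J_c(h_i)$ lies in $\m'_R$, and $J_c(h_i)^q = 0$ by \eqref{eq:q-th-power}.
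Consequently there is a unique $R$-algebra endomorphism $\rho_c$ of $A'_R$ which agrees with $c$ on $A_R$ and sends $y_i$ to $J_c(h_i)$.
It preserves $\m'_R$, is natural in $R$, and satisfies $\rho_c j = J_c$.
On points, the last identity reads
\begin{equation}
\label{eq:rho}
\rho_c(j(d)) = j(c)^{-1}\, \sigma(c, d)\, j(c d).
\end{equation}

It remains to check that $\rho$ is an action.
We have $J_1 = j$, so $\rho_1$ is the identity.
For points $b, c, d$ of $C$, the relations \eqref{eq:rho} and \eqref{eq:cocycle} give
\begin{align*}
\rho_b \rho_c (j(d))
&= \rho_b(j(c))^{-1}\; b(\sigma(c, d))\; \rho_b(j(c d)) \\
&= j(b)\, \sigma(b, c)^{-1} j(b c)^{-1}\; b(\sigma(c, d))\; j(b)^{-1} \sigma(b, c d)\, j(b c d) \\
&= j(b c)^{-1}\, \sigma(b c, d)\, j(b c d) \\
&= \rho_{b c}(j(d)).
\end{align*}
Given $b, c \in C(R)$, apply this over $R \ox \cO(C)$ with $d$ the universal point.
We find that $\rho_b \rho_c$ and $\rho_{b c}$ agree on $j(kC)$, hence on the $y_i$.
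They also agree on $A_R$, so they are equal.
\end{proof}

\begin{rmk}
Geometrically, $H$ is a vector bundle over $\Spec A$, and left multiplication by the elements $1 \# c$ defines an action of $C$ on the associated projective bundle of rank one quotients.
The augmentation is a fixed point, the $y_i$ are affine coordinates around it, and $j$ is the factor of automorphy.
\end{rmk}

\subsection{Completing an Action to a Matched Pair}

\begin{lem}
\label{lem:matched-pair}
Let $C$ act on a $p$-truncated algebra $A'$, preserving its maximal ideal.
Then there is a matched pair $B', S$ in a finite group scheme $G$ with the following properties.
\begin{enumerate}
\item We have $C \subset S$ and $A' = \cO(B')$, and the action of $S$ on $\cO(B')$ extends the given action of $C$.
\item The projection $\pi \colon G = B' S \to B'$ induces an $S$-equivariant embedding of augmented algebras $\pi^* \colon \cO(B') \to \cO(G)$, where $S$ acts on $G$ by conjugation.
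Moreover, $\cO(G)$ is free over $\cO(B')$.
\end{enumerate}
\end{lem}

\begin{proof}
Using a presentation as in \eqref{eq:truncated}, identify $\Spec A'$ with a product $B'$ of group schemes $\alpha_{p^{r_i}}$, written additively.
Let $\cG$ be the automorphism group scheme of the algebra $A'$, so that $\cG(R) = \Aut_R(A'_R)$.
It is a closed subgroup scheme of $\GL(A')$, and it acts on the scheme $B'$ in such a way that $g(f)(x) = f(g^{-1} \cdot x)$.
The given action is a homomorphism $\rho \colon C \to \cG$ whose image fixes $0 \in B'$.
The translations $b \cdot x = b + x$ embed $B'$ as a subgroup scheme of $\cG$.

Take $r \ge r_i$ for all $i$, and let $N$ be the $r$-th Frobenius kernel of $\cG$.
It is defined by the $p^r$-th powers of the elements in the augmentation ideal of $\cO(\cG)$.
Hence it is a finite normal subgroup scheme, and it contains $B'$.
Put
\[
G = N \rtimes C,
\]
where $c$ acts on $N$ by conjugation with $\rho_c$.
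This finite group scheme acts on $B'$ through the homomorphism $G \to \cG$, $(u, c) \mapsto u \rho_c$.
Let $S \subset G$ be the stabilizer of $0$.
It contains $C$.

Define $\pi \colon G \to B'$ by $\pi(g) = g \cdot 0$.
For $g \in G(R)$ and $b \in B'(R)$, the element $b^{-1} g$ belongs to $S(R)$ if and only if $b = \pi(g)$.
Thus the multiplication $B' \times S \to G$ is an isomorphism, and $\pi$ is the projection to the first factor.
The resulting identification $G / S \cong B'$ is $G$-equivariant, which proves (1).

We also see that $\cO(G) \cong \cO(B') \ox \cO(S)$ is free over $\cO(B')$, and $\pi^*$ respects the augmentations because $\pi(1) = 0$.
Finally, for $s \in S(R)$ we have $\pi(s^{-1} g s) = s^{-1} g \cdot 0 = s^{-1} \cdot \pi(g)$.
Therefore
\[
s(\pi^* f)(g) = f(s^{-1} \cdot \pi(g)) = \pi^*(s(f))(g),
\]
which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
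As explained in Section \ref{sec:embedding}, we may assume that $A$ is $p$-truncated and that \eqref{eq:normalization} holds.
Take $A'$ and $j$ from Lemma \ref{lem:splitting}, and consider the linear map
\[
A' \#_\sigma kC \to A' \# kC, \quad a \# c \mapsto a\, j(c) \# c.
\]
It is bijective since $j(c)$ is invertible, and it respects the augmentations since $\eps(j(c)) = 1$.
It is multiplicative, because \eqref{eq:coboundary} gives
\[
(a\, j(c) \# c)(a' j(d) \# d) = a\, c(a')\, j(c)\, c(j(d)) \# c d = a\, c(a')\, \sigma(c, d)\, j(c d) \# c d.
\]

Now apply Lemma \ref{lem:matched-pair} to $A'$.
We obtain a chain of augmented algebras
\begin{equation}
\label{eq:chain}
H \subset A' \#_\sigma kC \cong \cO(B') \# kC \subset \cO(B') \# kS \subset \cO(G) \# kS \subset \cO(G) \# kG = D(G).
\end{equation}
Each term is a free left module over the preceding one.
This follows from Lemma \ref{lem:free}(1) for the first and third inclusions, and from Lemma \ref{lem:free}(2) for the second and fourth.
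Hence $D(G)$ is free over $H$.
\end{proof}

\begin{rmk}
The term $\cO(B') \# kS$ in \eqref{eq:chain} is a bicrossed product with trivial cocycles.
So every abelian extension \eqref{eq:ab-ext} with $B$ connected is a subalgebra of a split one, which is free over it.
We do not claim that it is a Hopf subalgebra.
\end{rmk}

\subsection{Example: Crossed Products by \texorpdfstring{$\alpha_p$}{alpha p}}

Let $\partial$ be a derivation of a $p$-truncated algebra $A$ with $\partial^p = 0$ and $\partial(\m) \subset \m$.
Take $t \in \m$ with $\partial(t) = 0$, and let $H$ be generated by $A$ and an element $s$, subject to
\[
s a - a s = \partial(a) \quad (a \in A), \qquad s^p = t.
\]
This is a crossed product by $k \alpha_p = k[\partial] / (\partial^p)$, with $1 \# \partial^i = s^i$ for $0 \le i < p$ and $\eps(s) = 0$.

In Lemma \ref{lem:splitting}, take $h_i = \partial^i$ for $1 \le i < p$.
Evaluating $\rho_c$ at the point $c = 1 + \tau \partial$ over $R = k[\tau] / (\tau^2)$, we find that $\partial$ extends to $A'$ by the Riccati system
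\[
\partial(y_i) = y_{i + 1} - y_1 y_i \quad (1 \le i < p),
\]
where $y_p$ stands for $t$.
The embedding $H \to A' \# k \alpha_p$ sends $s$ to $y_1 + \partial$.

For $p > 2$ the quadratic terms are nonzero, so $\alpha_p$ does not normalize the translation group $B'$.
This happens even when $\partial$ vanishes on $A$.
It is the reason why Lemma \ref{lem:matched-pair} uses a matched pair in which $B'$ need not be normal.

\section{Finite Generation for Abelian Extensions and Twisted Doubles}
\label{sec:fg}

\subsection{Abelian Extensions}

Combining Theorem \ref{thm:embedding}, Theorem \ref{thm:negron}, and Lemma \ref{lem:shapiro}, we obtain the following.

\begin{cor}
\label{cor:crossed}
Let $H = A \#_\sigma kC$ be an augmented crossed product such that $A_\m$ is $p$-truncated.
Then $H$ has finitely generated cohomology.
\end{cor}

For example, this applies to the skew group algebra of any finite group acting by arbitrary algebra automorphisms on \eqref{eq:truncated}.
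Groups of prime order were studied in \cite{NW}, for more general algebras but under a hypothesis on equivariant resolutions.

We can now prove the first of our main results.
The cohomology ring of a Hopf algebra is graded commutative, and we write $\Kdim$ for its Krull dimension.

\begin{thm}
\label{thm:ab-ext}
Let $k$ be any field, and let $H$ be an extension of Hopf algebras \eqref{eq:ab-ext}, where $B$ and $C$ are finite group schemes over $k$.
Then $H$ has finitely generated cohomology, and
\[
\dim \Lie B \le \Kdim \rH^*(H, k) \le \dim \Lie B + \Kdim \rH^*(kC, k).
\]
\end{thm}

\begin{proof}
Cohomology commutes with extension of the ground field, and finite generation descends along it.
So we may assume that $k$ is algebraically closed.
In characteristic zero $B$ and $C$ are finite groups.
The factor \eqref{eq:local-factor} is then the semisimple algebra $kC$, and all claims are trivial.
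In positive characteristic, $H$ is a crossed product $\cO(B) \#_\sigma kC$, and the localization of $\cO(B)$ at the counit is $p$-truncated.
Hence Corollary \ref{cor:crossed} gives finite generation.

Put $n = \dim \Lie B$ and $d = \Kdim \rH^*(kC, k)$.
By finite generation, $\Kdim \rH^*(H, k)$ is the degree of polynomial growth of $\sum_{l \le N} \dim \rH^l(H, k)$ in $N$.
The Poincar\'e series of $\rH^*(\cO(B), k)$ is $(1 - z)^{-n}$, by the K\"unneth formula for \eqref{eq:truncated}.
Since $H$ is free over $\cO(B)$, Lemma \ref{lem:shapiro} shows that $\rH^*(\cO(B), k)$ is a finitely generated $\rH^*(H, k)$-module.
This gives the lower bound.

For the upper bound, apply \cite{FS} to the finitely many simple $kC$-modules, and use induction on the length.
We get a constant $K$ such that
\[
\sum_{i \le N} \dim \rH^i(kC, V) \le K N^d \dim V
\]
for all $N \ge 1$ and all finite-dimensional $kC$-modules $V$.
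The Lyndon--Hochschild--Serre spectral sequence
\[
\rH^i(kC, \rH^j(\cO(B), k)) \Rightarrow \rH^{i + j}(H, k)
\]
then gives $\sum_{l \le N} \dim \rH^l(H, k) = O(N^{n + d})$.
\end{proof}

\begin{rmk}
Both bounds occur already for $B = C = \alpha_p$.
The upper one is attained by $\cO(B) \ox kC$.
The lower one is attained by $k[s] / (s^{p^2})$ with $s$ primitive, where $\cO(B)$ is the subalgebra generated by $s^p$.
\end{rmk}

\subsection{Twisted Doubles and Their Morita Classes}

Let $\Gamma$ be a finite group scheme, and let $\omega \colon \Gamma^3 \to \Gm$ be a normalized $3$-cocycle.
Denote by $\Coh(\Gamma, \omega)$ the tensor category of finite-dimensional $\cO(\Gamma)$-modules with the associator given by $\omega$.
A finite tensor category is \emph{group scheme-theoretical} if it is Morita equivalent to some $\Coh(\Gamma, \omega)$, that is, dual to it with respect to an indecomposable exact module category \cite{Gel}.

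The Drinfeld center $\cZ(\Coh(\Gamma, \omega))$ is the category of finite-dimensional modules over a quasi-Hopf algebra $D^\omega(\Gamma)$, the twisted double.
See \cite{DPR} for its construction for finite groups, and \cite{BP, PVO} for finite-dimensional cocommutative Hopf algebras.
Its underlying algebra is the crossed product $\cO(\Gamma) \#_\theta k\Gamma$ for the conjugation action and the cocycle
\begin{equation}
\label{eq:theta}
\theta(c, d)(g) = \frac{\omega(g, c, d)\, \omega(c, d, (c d)^{-1} g c d)}{\omega(c, c^{-1} g c, d)}.
\end{equation}
Depending on conventions $\omega$ has to be replaced by its inverse, which makes no difference below.

\begin{thm}
\label{thm:twisted-double}
For every finite group scheme $\Gamma$ and every normalized $3$-cocycle $\omega$, the twisted double $D^\omega(\Gamma)$ has finitely generated cohomology.
Moreover, every group scheme-theoretical category has finitely generated cohomology, and so does its Drinfeld center.
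\end{thm}

\begin{proof}
The counit of $D^\omega(\Gamma)$ restricts to the counit of $\cO(\Gamma)$, so the first claim is a case of Corollary \ref{cor:crossed}.

Let $\cC$ be Morita equivalent to $\Coh(\Gamma, \omega)$.
We use three facts from \cite{EO}: Morita equivalent categories have equivalent centers, the forgetful functor $F \colon \cZ(\cC) \to \cC$ is a surjective tensor functor, and a surjective tensor functor sends projective objects to projective objects.
The first one shows that $\cZ(\cC)$ has finitely generated cohomology.

The passage to $\cC$ is as in \cite{NP}.
The exact functor $F$ sends a projective resolution of the unit to a projective resolution of the unit.
If $I$ denotes its right adjoint, we get
\[
\Ext^*_{\cC}(\mathbf 1, X) \cong \Ext^*_{\cZ(\cC)}(\mathbf 1, I(X)) \quad (X \in \cC)
\]
as modules over $\Ext^*_{\cZ(\cC)}(\mathbf 1, \mathbf 1)$.
We conclude as in the proof of Lemma \ref{lem:shapiro}.
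\end{proof}

\begin{rmk}
By \cite{Sch}, the representation category of an abelian extension $H$ is group scheme-theoretical.
Hence Theorem \ref{thm:twisted-double} also gives finite generation for the Drinfeld double of $H$, and for every Hopf algebra obtained from $H$ by repeatedly taking duals, Drinfeld twists, and cocycle deformations.
\end{rmk}

\subsection{Example: a Twisted Double of \texorpdfstring{$\alpha_p$}{alpha p}}

Let us check that the twist cannot in general be removed by a Morita equivalence.
Let $W$ be the Frobenius kernel of the group of Witt vectors of length two.
It is an extension of $\alpha_p$ by $\alpha_p$, given by a symmetric normalized $2$-cocycle $w \colon \alpha_p \times \alpha_p \to \alpha_p$.
Its Cartier dual is $\alpha_{p^2}$, so $kW \cong k[s] / (s^{p^2})$.
Using the self-duality pairing $\langle \cdot, \cdot \rangle \colon \alpha_p \times \alpha_p \to \Gm$, define a $3$-cocycle on $\Gamma = \alpha_p$ by
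\[
\omega(g, c, d) = \langle g, w(c, d) \rangle.
\]

Since $w$ is symmetric, \eqref{eq:theta} reduces to $\theta(c, d)(g) = \langle g, w(c, d) \rangle$.
Under the identification $\cO(\alpha_p) \cong k\alpha_p$ given by the pairing, $\theta$ becomes $w$.
Thus, as algebras,
\[
D^\omega(\alpha_p) \cong k\alpha_p \#_w k\alpha_p = kW \cong k[s] / (s^{p^2}).
\]
Its cohomology has Krull dimension $1$, while that of $D(\alpha_p)$ has Krull dimension $2$.

Suppose that $\Coh(\alpha_p, \omega)$ were Morita equivalent to $\Rep G$ for a finite group scheme $G$.
Comparing the Frobenius--Perron dimensions, $G$ would have order $p$, and would therefore be commutative.
The commutative algebras $D(G) = \cO(G) \ox kG$ and $k[s] / (s^{p^2})$ would have equivalent module categories, so they would be isomorphic.
This is impossible, because every nilpotent element of $\cO(G) \ox kG$ has vanishing $p$-th power.

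\end{document}
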